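\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\cF}{\mathbf{F}}
\newcommand{\cM}{\mathbf{M}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Deg}{\mathrm{Deg}}
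\newcommand{\St}{\mathrm{St}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{On fusion categories for the spetses of type $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are no finite groups of Lie type $H_2$, $H_3$ or $H_4$. We construct simple unitary fusion categories, and finite depth subfactors, that play their role at $q=(3+\sqrt5)/2$: there is a Bruhat decomposition, and the generic degrees are dimensions of simple objects. For $H_2=G(5,5,2)$ we list all simple objects, and the cuspidal unipotent degrees appear as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The order of a finite group of Lie type and the degrees of its unipotent characters are polynomials in $q$ determined by the Weyl group. Lusztig \cite{Lu2} found polynomials with the same properties for the noncrystallographic Coxeter groups. This led to the search for \emph{spetses} \cite{BMM}, the unknown objects whose `representations' have these degrees.

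A spets of type $H$ cannot be a finite group with a $BN$-pair. There is no finite thick generalized pentagon \cite{FH}, and there is no thick building of type $H_3$ or $H_4$ at all \cite{Ti}. Hecke categories and their asymptotic versions are the usual substitute, see \cite{RT}, and \cite{LTV} for $G(M,M,N)$. They account for Hecke algebras and Fourier matrices. They do not give what the representations of a group would give, namely a tensor category with simple objects whose dimensions are the unipotent degrees.

In this paper we construct such tensor categories in types $H_2$, $H_3$ and $H_4$. The size of the `ground field' is
\[
q=\ph^2,\qquad\text{where }\ph=\tfrac{1+\sqrt5}{2}.
\]

\subsection{From groups of Lie type to the main results}

Let $\Gamma$ be a split finite group of Lie type over a field with $q$ elements, with Borel subgroup $B$ and Weyl group $W$. The group algebra $\C[\Gamma]$ is an algebra in the fusion category of $\Gamma$-graded $\C[B]$-bimodules, and its category of bimodules there is $\Rep(\Gamma)$. In this language the basic facts about $\Gamma$ are:
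\begin{enumerate}[label=(\Alph*)]
\item $\C[\Gamma]$ is the sum of the simple objects $\C[BwB]$, of dimension $q^{\ell(w)}$.
\item The endomorphisms of $\C[\Gamma/B]$ form the Hecke algebra, and the dimensions of its simple summands are the generic degrees.
\item The subgroups containing $B$ are the standard parabolic ones.
\item If $W$ is irreducible, then $\Gamma$ is close to being simple.
\item There are further, cuspidal, unipotent characters, and there are Deligne--Lusztig characters of degree $|\Gamma|_{p'}/\det(q-w)$.
\end{enumerate}
Now let $W$ be of type $H_2$, $H_3$ or $H_4$, and let $q=\ph^2$. We prove the following.
\begin{enumerate}
\item \textit{The analog of (A).} There is a unitary fusion category $\cF$ with a connected Q-system $G=\bigoplus_{w\in W}X_w$. The $X_w$ are simple of dimension $q^{\ell(w)}$ and multiply like Bruhat cells (Theorem \ref{T:Bruhat}). We write $\Rep(G)$ for the unitary fusion category of $G$-bimodules.
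\item \textit{The analog of (B).} The endomorphisms of $G\otimes G$ in $\Rep(G)$ form the Hecke algebra $H_q(W)$. The dimensions of its simple summands are the generic degrees of $W$ at $q$ (Theorem \ref{T:Hecke}).
\item \textit{The analog of (C).} The sub-Q-systems of $G$ are the parabolic ones. We get an irreducible finite depth subfactor with a Boolean lattice of intermediate subfactors and with $H_q(W)$ as a relative commutant (Theorem \ref{T:Parabolic}). In this sense the theorems of Feit--Higman and Tits fail for subfactors.
\item \textit{The analog of (D).} The fusion category $\Rep(G)$ is simple (Theorem \ref{T:Simple}).
\item \textit{The analog of (E), for $H_2$.} Here $\Rep(G)$ has twelve simple objects. Their dimensions are the six unipotent degrees, including the two cuspidal ones, and six Deligne--Lusztig degrees (Theorem \ref{T:Pentagon}).
\end{enumerate}
For $H_4$ the construction can be summarized as
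\[
\boxed{\begin{array}{c}\text{Fibonacci category}\\ \cF\text{ of type }E_8\end{array}}
\xrightarrow{\ \text{folding}\ }
\boxed{\begin{array}{c}\text{Bruhat algebra}\\ G\text{ of type }H_4\end{array}}
\xrightarrow{\ \text{bimodules}\ }
\boxed{\begin{array}{c}\text{Representations}\\ \text{of the spets}\end{array}}.
\]

\subsection{Related works and open questions}

He--Liu \cite[Theorem 1.3]{HL} attach to every simply laced Coxeter system a tensor category generated by Fibonacci objects that satisfy the braid relations. Type $A_2$ goes back to Izumi--Morrison--Penneys \cite{IMP}. Our $\cF$ has these fusion rules, and we claim no novelty for its existence. We include a short construction because we need unitarity and an explicit form of certain associators.

Two unitary Fibonacci objects cannot satisfy a braid relation of minimal length five \cite{IMP}, so these categories do not reach type $H$. We instead place a Longo--Rehren algebra \cite{LR} on each pair of nodes in the foldings $H_2\subset A_4$, $H_3\subset D_6$ and $H_4\subset E_8$ of \cite{Lu1}. The main point is that these algebras glue. The same proof applies to the diagonal $W\subset W\times W$ for simply laced $W$. There Theorem \ref{T:Simple} parallels the simplicity of the Drinfeld centers proved in \cite{SD}.

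The Hecke algebra module in Proposition \ref{P:Modules} is of the kind that Rains--Vazirani \cite{RV} attach to quasiparabolic sets. In rank two our subfactor is a noncommuting quadrilateral in the sense of \cite{GI}.

We expect that all unipotent degrees of $H_3$ and $H_4$ occur in $\Rep(G)$. We do not know what happens for other values of $q$, or for the remaining noncrystallographic dihedral groups.

\subsection{Further remarks}

\begin{Remark}
The results concern the single value $q=\ph^2$. For $H_3$ and $H_4$ we determine the principal series only.
\end{Remark}

\begin{Remark}
There is no analog of (b) for the groups $G(M,M,N)$ of \cite{LTV} with $M,N\geq3$, at any real $q>1$. Put $\zeta=e^{2\pi\sqrt{-1}/M}$. By the product formula in \cite{CJ}, the Schur element of the multipartition $((N-1),(1),\emptyset,\dots,\emptyset)$ is a nonzero real multiple of
\[
\frac{(1-q\zeta)(1-q^{N-1}\zeta^{-1})}{(1-\zeta)(1-q^{N-2}\zeta^{-1})}.
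\]
On $x\geq0$ the function $\arg(1-e^x\zeta)$ is monotone, varies by less than $\pi$, and has strictly decreasing absolute derivative. So this number is not real, and the generic degree is not a dimension in a unitary category.
\end{Remark}

\begin{Remark}
Four proofs are deferred to Section \ref{S:Appendix}. No proof relies on a computer calculation.
\end{Remark}

\subsection{Notation and conventions}

Throughout, $(W,S)$ is a finite Coxeter system with $m_{st}\in\{2,3,5\}$ for $s\neq t$.

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Name & Description\\
\midrule
$P$ & Poincar\'e polynomial & $\sum_{w\in W}q^{\ell(w)}$\\
$(\tW,I)$ & Unfolding & A simply laced Coxeter system with $W\subset\tW$\\
$Y$, $o$, $h$ & Cosets & $Y=\tW/W$, its base point and its height function\\
$\cF$, $x_y$ & Ambient category & See Proposition \ref{P:F}\\
$A_s$ & Rank one algebra & $\one\oplus X_s$\\
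$G$, $X_w$ & Bruhat algebra & See Theorem \ref{T:Bruhat}\\
$U_\chi$ & Principal series & See Theorem \ref{T:Hecke}\\
\bottomrule
\end{tabular}
\end{center}

\begin{enumerate}
\item The Hecke algebra $H_q(W)$ has the basis $T_w$, with $T_s^2=(q-1)T_s+q$. Its trace $T_w\mapsto\delta_{w,1}$ equals $P^{-1}\sum_\chi\Deg_\chi(q)\chi$, where the $\Deg_\chi$ are the \emph{generic degrees}. For this, and for standard facts on cosets in Coxeter groups, see \cite{GP}.
\item A \emph{Q-system} is an algebra $(A,\mu,\eta)$ in a unitary fusion category such that $\mu^*$ is a bimodule map. Ours are \emph{connected}, meaning $\Hom(\one,A)=\C\eta$, and $\eta$ is an isometry. The $A$-bimodules then form a unitary fusion category. The dimension of a bimodule is that of the underlying object divided by $\dim A$. See \cite{BKLR}.
\end{enumerate}

\section{Some folding combinatorics}

\subsection{Unfolding}

Let $I=\{s',s''\mid s\in S\}$. Draw the edges $s'-t'$ and $s''-t''$ if $m_{st}=3$, and the path $s'-t''-s''-t'$ if $m_{st}=5$. Let $\tW$ be the Coxeter group of this graph, with generating set $I$ and length function $\tilde\ell$. For $W$ of type $H_2$, $H_3$, $H_4$ it has type $A_4$, $D_6$, $E_8$. For simply laced $W$ it is $W\times W$.

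Let $Q$ be the root lattice of $\tW$, with roots $\tPhi$ and simple roots $\alpha_i$. Make $Q$ a $\Z[\ph]$-module by
\[
\ph\alpha_{s'}=\alpha_{s''},\qquad \ph\alpha_{s''}=\alpha_{s'}+\alpha_{s''}.
\]
The following is classical, see \cite{Lu1,MP}.

\begin{Lemma}\label{L:Fold}
The map $s\mapsto s's''$ embeds $W$ into $\tW$. The action of $W$ on $Q$ is $\Z[\ph]$-linear and is the reflection representation, with simple roots $\alpha_{s'}$. If $\Phi$ denotes its root system, then $\tPhi^+=\Phi^+\sqcup\ph\Phi^+$. In particular, $\tilde\ell=2\ell$ on $W$.\qed
\end{Lemma}

For $\alpha\in\Phi$ we call $\alpha$ and $\ph\alpha$ \emph{partners}. Up to sign and the action of $W$, such a pair is $(\alpha_{s'},\alpha_{s''})$. So partners are orthogonal, and the product of their reflections lies in $W$.

\subsection{Heights}

Let $p$ be the involution of $\tPhi$ that swaps partners. For $n=yW\in Y$ the maps $p_n=ypy^{-1}$ and $\ph_n=y\ph y^{-1}$ are well-defined, and
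\begin{equation}\label{Eq:Partner}
p_n(\gamma)\in\{\ph_n\gamma,\ \ph_n\gamma-\gamma\}\quad\text{for all }\gamma\in\tPhi.
\end{equation}

\begin{Definition}
The \emph{height} of $n\in Y$ is $h(n)=\frac12\#\{\gamma\in\tPhi^+\mid p_n(\gamma)<0\}$. A node $i\in I$ is a \emph{descent} of $n$ if $p_n(\alpha_i)<0$.
\end{Definition}

\begin{Lemma}\label{L:Height}
Let $n\in Y$.
\begin{enumerate}
\item We have $h(in)=h(n)-1$ if $i$ is a descent of $n$, and $h(in)=h(n)+1$ otherwise.
\item If $n\neq o$, then $n$ has a descent. Thus $h(n)$ is the minimal length of an element of $n$.
\item Let $i\neq j$ be descents of $n$, and let $g$ be the longest element of $\langle i,j\rangle$. Then either $h(gn)=h(n)-\tilde\ell(g)$, or $in=jn$ and $p_{in}(\alpha_i)=\alpha_j$.
\item If $n\neq o$ and $p_n(\alpha_i)=\alpha_j$, then there is $g\neq1$ in $\tW$ with $h(gn)=h(n)-\tilde\ell(g)$ such that $g\alpha_i$ and $g\alpha_j$ are simple roots.
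\end{enumerate}
\end{Lemma}

\begin{proof}
See Section \ref{Pf:Height}.
\end{proof}

\begin{Example}\label{E:Pentagon}
For $H_2$ we have $\tW=S_5$, with $s=(12)(34)$ and $t=(23)(45)$. The group $W$ is the stabilizer of the unoriented $5$-cycle $12453$. So $Y$ consists of the twelve unoriented $5$-cycles:
\begin{gather*}
o=12453,\quad a_1=12354,\quad b_1=12543,\quad a_2=13254,\quad b_2=12534,\quad c_2=12345,\\
a_3=13245,\quad b_3=12435,\quad c_3=13524,\quad a_4=14235,\quad b_4=13425,\quad z=14325.
\end{gather*}
The subscript is the height, and $h(z)=5$. The orbits of $\langle s',s''\rangle$, each ordered by height, are
\[
(o,a_1),\qquad(b_1;b_2,c_2;b_3),\qquad(a_2;a_3,c_3;a_4),\qquad(b_4,z).
\]
Exchanging the letters $a$ and $b$ gives the orbits of $\langle t',t''\rangle$.
\end{Example}

\section{Fibonacci categories and Bruhat algebras}

\subsection{The ambient category}

Let $\Fib$ be the unitary fusion category with simple objects $\one,\tau$ and $\tau\otimes\tau\cong\one\oplus\tau$. We use its usual skeletal form. The associator on $\Hom(\tau,\tau^{\otimes3})$ is
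\[
F=\begin{pmatrix}\ph^{-1}&\ph^{-1/2}\\ \ph^{-1/2}&-\ph^{-1}\end{pmatrix}=F^{-1},
\]
with rows and columns indexed by $(\one,\tau)$, and all other associators are $1$. For a finite set $J$, let $\Fib^J$ be the corresponding Deligne power. Its simple objects are indexed by the subsets of $J$.

Let $\cM$ be the semisimple unitary category with simple objects $[y]$ for $y\in\tW$. Call a subset of $I$ \emph{discrete} if its elements commute. Take discrete $J,K$ and a double coset $\tW_Jy_0\tW_K$ with minimal element $y_0$, and put $L=J\cup y_0Ky_0^{-1}$. The elements of the double coset correspond to the subsets $U\subset L$, and have length $\tilde\ell(y_0)+|U|$. Left multiplication by $j\in J$ adds or removes $j$. Right multiplication by $k\in K$ adds or removes $y_0ky_0^{-1}$.

This identifies the corresponding part of $\cM$ with $\Fib^L$. Summing over double cosets makes $\cM$ a $(\Fib^J,\Fib^K)$-bimodule category. Associators with a unit argument are trivial, so the left action $\triangleright$ does not depend on $K$, and the right action $\triangleleft$ does not depend on $J$.

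\begin{Proposition}\label{P:F}
There is a unitary fusion category $\cF$ with simple objects $x_y$ for $y\in\tW$, with the following properties.
\begin{enumerate}
\item We have $x_i\otimes x_y\cong x_{iy}$ if $iy>y$, and $x_i\otimes x_y\cong x_{iy}\oplus x_y$ otherwise. In particular, $\dim x_y=\ph^{\tilde\ell(y)}$ and $x_y^*\cong x_{y^{-1}}$.
\item For discrete $J$ there is a unitary tensor functor $\Fib^J\to\cF$ sending the $j$th copy of $\tau$ to $x_j$.
\item There is a unitary equivalence $\cF\to\cM$ with $x_y\mapsto[y]$. It is a unitary left $\Fib^J$-module functor for each discrete $J$, and a unitary right $\Fib^K$-module functor for each discrete $K$. Any such pair of structures makes it a bimodule functor. For $a\in\Fib^J$, the resulting isomorphism $a\triangleright[1]\cong[1]\triangleleft a$ is the identity of $a$.
\end{enumerate}
\end{Proposition}

\begin{proof}
See Section \ref{Pf:F}.
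\end{proof}

\subsection{The Bruhat algebra}

Since $F$ is real, $\Fib$ is its own complex conjugate. Hence
\[
A=(\one\boxtimes\one)\oplus(\tau\boxtimes\tau)\in\Fib\boxtimes\Fib
\]
carries the Longo--Rehren Q-system \cite{LR}. For each standard vertex $v\colon a\otimes b\to c$, its multiplication has the component $(\dim a\dim b/\dim c)^{1/2}\,v\boxtimes v$. In particular, $A$ is unchanged when the two factors are swapped.

For $w\in W\subset\tW$ we write $X_w=x_w$. Let $A_s=\one\oplus X_s$ be the copy of $A$ in $\Fib^{\{s',s''\}}$, viewed in $\cF$. For subobjects of an algebra, a dot denotes the image of their tensor product under multiplication.

\begin{Theorem}\label{T:Bruhat}
Let $G=\bigoplus_{w\in W}X_w$.
\begin{enumerate}
\item The $X_w$ are simple and pairwise nonisomorphic, $\dim X_w=q^{\ell(w)}$ and $\dim G=P$.
\item $G$ is a connected Q-system that contains each $A_s$ as a subalgebra.
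\item We have $X_s\cdot X_w=X_{sw}$ if $sw>w$, and $X_s\cdot X_w=X_{sw}\oplus X_w$ otherwise.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{Part (a).} Combine Lemma \ref{L:Fold} and Proposition \ref{P:F}.(a).

\textit{Parts (b) and (c).} We imitate the construction of the Hecke algebra from commuting left and right operators \cite[Chapter IV, \S2, Exercise 23]{Bo}. We identify $\cF$ with $\cM$ using Proposition \ref{P:F}.(c).

\textit{Step 1: the actions.} If $w\in W$ and $sw>w$, then $\tilde\ell(s's''w)=\tilde\ell(w)+2$. So $w$ is minimal in $\langle s',s''\rangle w$, and
\[
G=\bigoplus_{sw>w}A_s\triangleright[w].
\]
This makes $G$ a free left $A_s$-module, with action $l_s\colon A_s\otimes G\to G$. In the same way we get right actions $r_t\colon G\otimes A_t\to G$. We claim that $l_s$ commutes with both $r_t$ and $r_t^*$.

Put $J=\{s',s''\}$ and $K=\{t',t''\}$. Let $w$ be minimal in $\langle s\rangle w\langle t\rangle$, so that it is also minimal in $\tW_Jw\tW_K$. We look at the summand of $G$ indexed by $\langle s\rangle w\langle t\rangle$.

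If $sw\neq wt$, then $\tilde\ell(swt)=\tilde\ell(w)+4$. So $J$ and $wKw^{-1}$ are disjoint, and the summand is $A\boxtimes A\in\Fib^J\boxtimes\Fib^K$. The two actions take place in different factors, and the claim follows.

If $sw=wt$, then $J=wKw^{-1}$. The summand is $A\in\Fib^J$, and both actions are the multiplication of $A$. The claim is then associativity together with the Frobenius relation for $A$.

\textit{Step 2: the multiplication.} For a word $\bs=(s_1,\dots,s_k)$ in $S$, let $X_\bs=X_{s_1}\otimes\dots\otimes X_{s_k}$. Iterating the actions gives commuting maps $l_\bs\colon X_\bs\otimes G\to G$ and $r_\bt\colon G\otimes X_\bt\to G$. Let $\eta\colon\one\to G$ be the inclusion. The last sentence of Proposition \ref{P:F} gives $l_s(1\otimes\eta)=r_s(\eta\otimes1)$. Moving $\eta$ across a word one letter at a time, we get
\begin{equation}\label{Eq:Iota}
\iota_\bs:=l_\bs(1\otimes\eta)=r_\bs(\eta\otimes1),\qquad
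\iota_{\bs\bt}=l_\bs(1\otimes\iota_\bt)=r_\bt(\iota_\bs\otimes1).
\end{equation}
If $sw>w$, then $l_s$ maps $X_s\otimes X_w$ unitarily onto $X_{sw}$. So $\iota_\bs$ is a unitary onto $X_w$ whenever $\bs$ is a reduced word for $w$.

Choose one reduced word $\bs$ for each $w\in W$, and define $\mu\colon G\otimes G\to G$ by $\mu(\iota_\bs\otimes1)=l_\bs$. For a chosen word $\bs$ and any word $\bt$, \eqref{Eq:Iota} gives $\mu(\iota_\bs\otimes\iota_\bt)=r_\bt(\iota_\bs\otimes1)$. Hence $\mu(1\otimes\iota_\bt)=r_\bt$. Using \eqref{Eq:Iota} once more,
\[
\mu(\iota_\bs\otimes\iota_\bt)=\iota_{\bs\bt}\quad\text{for all words }\bs,\bt.
\]
The maps $\iota_\bs$ are jointly surjective, so $\mu$ is associative with unit $\eta$. It restricts to $l_s$ on $A_s\otimes G$. This shows that $A_s$ is a subalgebra, and it proves (c).

\textit{Step 3: the Frobenius relation.} We have $\mu^*=\sum_\bt(1\otimes\iota_\bt)r_\bt^*$, summed over the chosen words. By Step 1, every $r_\bt^*$ commutes with all $l_s$. So $\mu^*$ is a left module map, that is, $\mu^*\mu=(\mu\otimes1)(1\otimes\mu^*)$. The adjoint of this equation says that $\mu^*$ is a right module map.
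\end{proof}

\section{Representations of the spets}

\begin{Definition}
Let $\Rep(G)$ be the unitary fusion category of $G$-bimodules in $\cF$.
\end{Definition}

\subsection{The principal series}

The bimodule $G\otimes G$ takes the place of $\C[\Gamma/B]$.

\begin{Theorem}\label{T:Hecke}
The following hold in $\Rep(G)$.
\begin{enumerate}
\item $\End(G\otimes G)\cong H_q(W)$.
\item $G\otimes G\cong\bigoplus_{\chi\in\mathrm{Irr}(W)}U_\chi^{\oplus\chi(1)}$, where the $U_\chi$ are simple, pairwise nonisomorphic, and
\[
\dim U_\chi=\Deg_\chi(q).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{Part (a).} The bimodule endomorphisms of $G\otimes G$ are the maps $f_\xi=(\mu\otimes\mu)(1\otimes\xi\otimes1)$, for
\[
\xi\in\Hom_\cF(\one,G\otimes G)=\bigoplus_{w\in W}D_w,\qquad D_w=\Hom_\cF(\one,X_{w^{-1}}\otimes X_w)\cong\C.
\]
We identify $\xi$ with $f_\xi$. Theorem \ref{T:Bruhat}.(c) gives $D_vD_w\subset D_{vw}$ when the lengths add. Define $\varepsilon$ by $\mu\xi=\varepsilon(\xi)\eta$. Then $\mu f_\xi=\varepsilon(\xi)\mu$, so $\varepsilon$ is an algebra homomorphism.

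The comultiplication of $A_s$, applied to its unit, has the form $1+T_s$ with $T_s\in D_s$ and $\varepsilon(T_s)=q$. As for every Q-system, dividing by $\dim A_s=1+q$ gives the projection onto $G\otimes_{A_s}G$. Hence $T_s^2=(q-1)T_s+q$.

For a reduced word of $w$, the product $T_{s_1}\cdots T_{s_k}$ lies in the line $D_w$, and $\varepsilon$ takes the value $q^{\ell(w)}$ on it. So it is nonzero and does not depend on the word. Thus the braid relations hold and the $T_w$ form a basis.

\textit{Part (b).} The decomposition follows from (a). To compute the trace of $f_\xi$ in $\cF$, close the left strand to the left and the right strand to the right. Each partial trace of $\mu$ is a map $G\to\one$ with value $P$ on $\eta$, so it equals $P\eta^*$. Therefore $\mathrm{tr}_\cF(T_w)=P^2\delta_{w,1}$, that is, $\mathrm{tr}_\cF=P\sum_\chi\Deg_\chi(q)\chi$. The image of a minimal idempotent of type $\chi$ thus has dimension $P\,\Deg_\chi(q)$ in $\cF$. Dividing by $\dim G=P$ gives the claim.
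\end{proof}

\subsection{Parabolic subalgebras and subfactors}

For $J\subset S$, let $G_J=\bigoplus_{w\in W_J}X_w$.

\begin{Theorem}\label{T:Parabolic}
The following hold.
\begin{enumerate}
\item The sub-Q-systems of $G$ are exactly the $G_J$.
\item There is an irreducible finite depth inclusion $\mathcal N\subset\mathcal M$ of hyperfinite $\mathrm{II}_1$ factors, of index $P$, whose Jones tower satisfies
\[
\mathcal N'\cap\mathcal M_1\cong\C^{|W|},\qquad \mathcal M'\cap\mathcal M_2\cong H_q(W).
\]
Its lattice of intermediate subfactors is the lattice of subsets of $S$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{Part (a).} The proof of Theorem \ref{T:Bruhat}, restricted to words in $J$, shows that $G_J$ is a sub-Q-system. Conversely, a sub-Q-system $C$ is a self-dual sum of some of the $X_w$. Suppose that $X_w\subset C$, and write $w=sv$ with $v<w$. Since $\varepsilon(T_{v^{-1}})\neq0$, we have $\one\subset X_v\cdot X_{v^{-1}}$. Hence
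\[
C\supset X_w\cdot X_{w^{-1}}\supset X_s\cdot X_s\supset X_s,\qquad C\supset X_s\cdot X_w\supset X_v.
\]
By induction, $C$ contains $X_t$ for every letter $t$ of a reduced word for $w$. So $C=G_J$ for $J=\{t\in S\mid X_t\subset C\}$.

\textit{Part (b).} Every unitary fusion category is realized as a full subcategory of bimodules over the hyperfinite $\mathrm{II}_1$ factor $\mathcal N$ \cite{HY}. The Q-system $G$ then defines an irreducible extension $\mathcal M$ of index $\dim G$, whose intermediate subfactors are the sub-Q-systems, see \cite{BKLR,Bi}. The depth is finite since $\cF$ is a fusion category. The two relative commutants are $\End_\cF(G)$ and $\End_{\Rep(G)}(G\otimes G)$.
\end{proof}

\begin{Example}
For $H_2$, $H_3$ and $H_4$ the indices are $11\sqrt5\,\ph^5$, $2200\sqrt5\,\ph^{15}$ and $25\cdot144\cdot6765\cdot832040\,\ph^{60}$.
\end{Example}

\subsection{Modules and simplicity}

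Right $G$-modules take the place of representations of the Borel subgroup.

\begin{Proposition}\label{P:Modules}
For $n\in Y$, choose $y\in n$ of minimal length and put $N_n=x_y\otimes G$.
\begin{enumerate}
\item Up to isomorphism, the right $G$-module $N_n$ does not depend on $y$.
\item We have $x_i\otimes N_n\cong N_{in}\oplus N_n$ if $i$ is a descent of $n$, and $x_i\otimes N_n\cong N_{in}$ otherwise.
\item The $N_n$ are simple and pairwise nonisomorphic, and every simple right $G$-module is one of them.
\end{enumerate}
\end{Proposition}

\begin{proof}
See Section \ref{Pf:Modules}.
\end{proof}

The next proof is modeled on Tits' simplicity argument for groups with a $BN$-pair.

\begin{Theorem}\label{T:Simple}
If $W$ is irreducible of rank at least two, then $\Rep(G)$ has no fusion subcategories except the trivial one and itself.
\end{Theorem}

\begin{proof}
Let $\mathbf D$ be a fusion subcategory. The largest subobject of $G\otimes G$ lying in $\mathbf D$ is a sub-Q-system of the dual Q-system $G\otimes G$. The intermediate subfactors of $\mathcal M\subset\mathcal M_1$ are dual to those of $\mathcal N\subset\mathcal M$ \cite{Bi}. So this subobject is $G\otimes_{G_J}G$ for some $J\subset S$.

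The projection onto it lies in $H_q(W_J)$, and each $T_s$ with $s\in J$ acts on it by $q$. It is therefore a multiple of $\sum_{w\in W_J}T_w$. It is also central, because the subobject is a sum of isotypic components. Thus $tW_J=W_Jt$ for all $t\notin J$. As $W$ is irreducible, $J=\emptyset$ or $J=S$.

\textit{Case $J=\emptyset$.} Then $G\otimes G\in\mathbf D$. Since $X_s\otimes X_s$ contains $x_{s'}$ and $x_{s''}$, the object $G$ generates $\cF$. So every $G\otimes x_y\otimes G$ is a summand of a power of $G\otimes G$ in $\Rep(G)$. Every simple bimodule is a summand of one of these, and hence $\mathbf D=\Rep(G)$.

\textit{Case $J=S$.} For a simple $V\in\mathbf D$ and $x\in\cF$, Frobenius reciprocity gives
\begin{equation}\label{Eq:Reciprocity}
\Hom_{\mathrm{mod}\text{-}G}(x\otimes V,V)\cong\Hom_{\Rep(G)}(G\otimes x\otimes G,\ V\otimes_GV^*).
\end{equation}
For $x=\one$ the right side is one dimensional. So $V\cong N_n$ as a right module, for some $n$. If $n=o$, then $V\subset G\otimes G$, and $V$ is the unit object.

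Suppose that $n\neq o$, and let $i$ be a descent of $n$. By \eqref{Eq:Reciprocity} with $x=x_i$, some simple summand $V'$ of $G\otimes x_i\otimes G$ lies in $\mathbf D$. As a right module $V'$ is again simple, so it is $x_i\otimes G$. Choose $t\in S$ such that $t'$ or $t''$ is adjacent to $i$. The action $X_t\otimes V'\to V'$ is nonzero because $\one\subset X_t\cdot X_t$. Hence $\Hom_\cF(x_i\otimes X_t\otimes x_i,G)\neq0$.

The word $it't''i$ is reduced, so this forces $it't''i\in W$. But the support of an element of $W$ is a union of pairs $\{s',s''\}$, and this support has three elements. This is a contradiction, so $\mathbf D$ is trivial.
\end{proof}

\subsection{The pentagon}

The spets of type $H_2=G(5,5,2)$ has six unipotent characters \cite{Lu2}. Four lie in the principal series. The other two are cuspidal, of degree $q(q-1)(q^2-1)/\sqrt5$.

\begin{Theorem}\label{T:Pentagon}
For $W$ of type $H_2$, the category $\Rep(G)$ has exactly the following twelve simple objects. In each row the dimension is the value at $q=\ph^2$ of the listed polynomial.
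\[
\begin{array}{llll}
\toprule
\text{Object}&\text{Dimension}&\text{Polynomial}&\text{Kind of degree}\\
\midrule
\one&1&1&\text{principal series}\\
U_1&(3\ph-2)\ph^5&q(q+1)(q^2+\ph q+1)/(\sqrt5\ph)&\text{principal series}\\
U_2&(3\ph-1)\ph^5&\ph q(q+1)(q^2-\ph^{-1}q+1)/\sqrt5&\text{principal series}\\
\St&\ph^{10}&q^5&\text{principal series}\\
\kappa_\pm&\ph^5&q(q-1)(q^2-1)/\sqrt5&\text{cuspidal unipotent}\\
\pi_\pm&11\ph^5&q^5-1&\text{Deligne--Lusztig}\\
\rho_\pm&(7\ph-6)\ph^5&(q^2-1)(q^5-1)/(q^2+\ph q+1)&\text{Deligne--Lusztig}\\
\sigma_\pm&(7\ph-1)\ph^5&(q^2-1)(q^5-1)/(q^2-\ph^{-1}q+1)&\text{Deligne--Lusztig}\\
\bottomrule
\end{array}
\]
The last three polynomials are $(q^2-1)(q^5-1)/\det(q-w)$ for the three nontrivial conjugacy classes of $W$.
\end{Theorem}

\begin{proof}
See Section \ref{Pf:Pentagon}.
\end{proof}

\begin{Remark}
This category has no braiding. In a braided fusion category the squared dimension of a simple object generates a Galois invariant ideal \cite[Theorem 1.8]{Os}. But $\dim U_1$ generates one of the two primes of $\Z[\ph]$ above $11$.
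\end{Remark}

\section{Appendix: The deferred proofs}\label{S:Appendix}

\subsection{Proof of Lemma \ref{L:Height}}\label{Pf:Height}

The height counts the quadruples $\{\pm\gamma,\pm p_n(\gamma)\}$ in which $\gamma$ and $p_n(\gamma)$ have opposite signs.

\textit{Part (a).} The reflection $i$ changes the sign of $\pm\alpha_i$ and of no other root.

\textit{Part (b).} Suppose that $n=yW$ has no descent. By \eqref{Eq:Partner}, $\ph_n$ preserves the cone spanned by the simple roots. Let $f(v)$ be the sum of the coordinates of $yv\in Q$. Then $f(\alpha)$ and $f(\ph\alpha)$ have the same sign for all $\alpha\in\Phi$. The real valued map $v\mapsto f(v)+\ph f(\ph v)$ is $\Z[\ph]$-linear and has the same signs as $f$ on $\tPhi$. It defines a positive system $w\Phi^+$ of $\Phi$, with $w\in W$. So $y^{-1}\tPhi^+=w\tPhi^+$, and $y\in W$.

For the remaining parts we use two observations about the span $Q_K$ of a set $K$ of simple roots. First, the sign of a root outside $Q_K$ depends only on its class modulo $Q_K$. Second, suppose that $g\in\tW_K$, and that $p_n(\gamma)$ is negative and outside $Q_K$ for each positive root $\gamma$ inverted by $g$. Then $h(gn)=h(n)-\tilde\ell(g)$.

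\textit{Part (c).} Take $K=\{i,j\}$. If $i$ and $j$ are adjacent, then $Q_K$ contains no two orthogonal roots, so $p_n$ sends its roots outside $Q_K$. By \eqref{Eq:Partner} we have $p_n(\alpha_i+\alpha_j)\equiv p_n(\alpha_i)+p_n(\alpha_j)$ modulo $Q_K$. So this root is negative, and the second observation applies.

If $i$ and $j$ commute, the observation applies unless $p_n(\alpha_i)=-\alpha_j$. In that case $ij$ fixes $n$, and $p_{in}(\alpha_i)=\alpha_j$.

\textit{Part (d).} Choose a descent $k$ of $n$. It differs from $i$ and $j$, and we take $K=\{i,j,k\}$. The lattice $\Z\alpha_i+\Z\alpha_j$ is stable under $\ph_n$. The lattice $Q_K$ is not, since its rank is odd. So $p_n(\alpha_k)\notin Q_K$.

Every positive root $\gamma\in Q_K$ other than $\alpha_i,\alpha_j$ contains $\alpha_k$ with coefficient one. Hence $p_n(\gamma)\equiv p_n(\alpha_k)$ modulo $Q_K$, and $p_n(\gamma)$ is negative. Let $g=w_Kij$, where $w_K$ is the longest element of $\tW_K$. It inverts exactly these $\gamma$, and it sends $\alpha_i,\alpha_j$ to simple roots.\qed

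\subsection{Proof of Proposition \ref{P:F}}\label{Pf:F}

Let $\mathbf E$ be the C$^*$-tensor category of $*$-functors $\cM\to\cM$ equipped with a unitary right $\Fib^K$-module structure for each discrete $K$. Its morphisms are the natural transformations that respect all these structures. The left actions give unitary tensor functors $\Fib^J\to\mathbf E$. Let $x_i\in\mathbf E$ be the left action of the $i$th copy of $\tau$, and let $R_k$ be the right action of the $k$th copy.

If $yk>y$, then $R_k[y]=[yk]$. So a morphism in $\mathbf E$ is determined by its component at $[1]$.

\begin{Lemma}\label{L:Braid}
The objects $x_i\in\mathbf E$ satisfy the braid relations up to unitary isomorphism.
\end{Lemma}

\begin{proof}
For commuting nodes use $\Fib^{\{i,j\}}\to\mathbf E$. So let $i$ and $j$ be adjacent. We construct $\beta\colon x_ix_jx_i\to x_jx_ix_j$.

\textit{Paths.} The \emph{left $i$-neighbors} of $y$ are $iy$, and also $y$ itself if $iy<y$. Right neighbors are defined in the same way. For a product $x$ of generators, the multiplicity space of $[z]$ in $x[y]$ has a basis of paths of left neighbors from $y$ to $z$.

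For $y<yk$, the module structure is a unitary
\[
c_x\colon x[yk]=xR_k[y]\longrightarrow R_kx[y].
\]
Its entry from a path $(p_a)$ starting at $yk$ to a path $(p'_a)$ starting at $y$ vanishes unless $p_a$ is a right $k$-neighbor of $p'_a$ for every $a$. Otherwise it is a product of weights, one for each square $(p'_{a-1},p_{a-1},p'_a,p_a)$. The weight is $1$, except when the square lies in a double coset with two elements and $p'_{a-1}=p_a$ is the longer one. In that case it is the entry of $F$ at $(p_{a-1},p'_a)$.

The objects $[y],[yk]$ span a free right $\Fib$-module on $[y]$, and $\Fib^K$ is generated by its factors. So a family of maps $\beta_y$ is a morphism in $\mathbf E$ if and only if
\begin{equation}\label{Eq:Flat}
c_{x_jx_ix_j}\circ\beta_{yk}=R_k(\beta_y)\circ c_{x_ix_jx_i}\qquad\text{whenever }y<yk.
\end{equation}

\textit{Type $A_2$.} Write $u=ij$, $v=ji$ and $\Delta=iji$. For both words the endpoints of paths are
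\[
\begin{array}{c|c|c|c|c|c|c}
\text{start}&1&i&j&u&v&\Delta\\ \hline
\text{ends}&\Delta&u,\Delta&v,\Delta&i,u,v,\Delta&j,u,v,\Delta&1,i,j,u,v,\Delta,\Delta
\end{array}.
\]
So a path is determined by its endpoints, unless both are $\Delta$. Outside this case, let $\beta$ match the unique paths with coefficient $1$.

A $1\times1$ block of $c_x$ is unitary and is a product of weights. All entries of $F$ have absolute value less than one, so such a block equals $1$. This proves \eqref{Eq:Flat}, except in the $[\Delta]$-component for $yk=\Delta$.

The paths from $\Delta$ to $\Delta$ are $(\Delta,v,v,\Delta)$ and $(\Delta,\Delta,\Delta,\Delta)$ for the word $iji$, and $(\Delta,u,u,\Delta)$ and $(\Delta,\Delta,\Delta,\Delta)$ for the word $jij$. Take $y=u$ and $k=i$, and order paths starting at $u$ by their endpoints $u,\Delta$.
\begin{itemize}
\item For $iji$, the two paths go to $(u,j,j,u)$ and $(u,u,\Delta,\Delta)$, respectively. All weights are $1$, so the block is the identity.
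\item For $jij$, each of the two paths goes to both $(u,\Delta,\Delta,u)$ and $(u,\Delta,\Delta,\Delta)$. Only the last square has a nontrivial weight, and the block is $F$.
\end{itemize}
Thus \eqref{Eq:Flat} asks that the remaining block of $\beta$ be $F^{-1}$. For $y=v$ and $k=j$ the roles of the two words are exchanged, and \eqref{Eq:Flat} asks that it be $F$. Since $F=F^{-1}$, both conditions can be met.

\textit{The general case.} Identify each coset $\langle i,j\rangle y_0$, where $y_0$ is minimal, with $\langle i,j\rangle$. Define $\beta$ there as above. Let $k\in I$. By Deodhar's lemma, either $y_0k=k'y_0$ with $k'\in\{i,j\}$, or $y_0k$ is minimal in a different coset. In the first case \eqref{Eq:Flat} is the condition for $k'$ in type $A_2$. In the second case all weights are $1$ and $c_x$ translates paths by $k$, so \eqref{Eq:Flat} holds as well.
\end{proof}

For $y\in\tW$, let $x_y$ be the product along a reduced word. By Lemma \ref{L:Braid}, its isomorphism class does not depend on the word. Since $x_y[1]=[y]$, the $x_y$ are simple and pairwise nonisomorphic. The fusion rules in (a) follow from $x_i^2\cong\one\oplus x_i$. So the finite direct sums of the $x_y$ form a unitary fusion category $\cF$, and (a) and (b) hold.

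Evaluation at $[1]$ is a unitary equivalence $\cF\to\cM$, and it commutes strictly with the left actions. For $x\in\cF$ and $a\in\Fib^K$, its right module structure is
\[
x(a\triangleright[1])=x([1]\triangleleft a)\cong x[1]\triangleleft a.
\]
The module and bimodule axioms follow from the definition of the composite of module functors. For $x=\one$ this map is the identity of $a$. This proves (c).\qed

\subsection{Proof of Proposition \ref{P:Modules}}\label{Pf:Modules}

\textit{Part (a).} We prove this by induction on $h(n)$, together with the statement
\begin{equation}\label{Eq:Twin}
p_n(\alpha_i)=\alpha_j\quad\Longrightarrow\quad x_i\otimes N_n\cong x_j\otimes N_n.
\end{equation}
For (a) we must show that $x_i\otimes N_{in}\cong x_j\otimes N_{jn}$ for descents $i\neq j$ of $n$. In the first case of Lemma \ref{L:Height}.(c), both sides are $x_g\otimes N_{gn}$. In the second case we use \eqref{Eq:Twin} for $in$.

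Next we prove \eqref{Eq:Twin}. If $n=o$, then $\{i,j\}=\{s',s''\}$ for some $s$. By Frobenius reciprocity, $x_i\otimes G$ and $x_j\otimes G$ are simple modules, and the space of maps between them is $\Hom_\cF(X_s,G)\neq0$.

If $n\neq o$, take $g$ as in Lemma \ref{L:Height}.(d), with $g\alpha_i=\alpha_k$ and $g\alpha_j=\alpha_l$. Then
\[
N_n\cong x_{g^{-1}}\otimes N_{gn},\qquad x_i\otimes x_{g^{-1}}\cong x_{g^{-1}}\otimes x_k,\qquad x_j\otimes x_{g^{-1}}\cong x_{g^{-1}}\otimes x_l.
\]
So \eqref{Eq:Twin} for $n$ follows from \eqref{Eq:Twin} for $gn$.

\textit{Part (b).} This follows from (a) and $x_i^2\cong\one\oplus x_i$.

\textit{Part (c).} The rule in (b) defines symmetric matrices on $\Z Y$. The objects $x_i$ are self-dual, so the matrix $(\dim\Hom(N_n,N_{n'}))_{n,n'}$ commutes with these matrices. It fixes the basis vector $o$, because $\Hom(x_y\otimes G,G)=\Hom_\cF(x_y,G)$ vanishes for $y\notin W$. As $o$ generates $\Z Y$, it is the identity matrix. Finally, every simple module is a summand of some $x_y\otimes G$, and by (b) that is a sum of modules $N_n$.\qed

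\subsection{Proof of Theorem \ref{T:Pentagon}}\label{Pf:Pentagon}

We use Example \ref{E:Pentagon}, write $n$ for $N_n$, and write $\langle-,-\rangle$ for dimensions of morphism spaces. Here $P=11\sqrt5\,\ph^5$. Theorem \ref{T:Hecke} provides $\one,U_1,U_2,\St$, with the stated dimensions.

\textit{Step 1: $A_s$-$G$-bimodules.} By Proposition \ref{P:Modules}, $X_s$ acts on an orbit $(u,v)$ of $\langle s',s''\rangle$ by $u\mapsto u+v$ and $v\mapsto u+2v$. On an orbit $(u;v,v';w)$ it acts by
\[
u\mapsto w,\qquad v\mapsto v'+w,\qquad v'\mapsto v+w,\qquad w\mapsto u+v+v'+w.
\]
We have $\langle A_s\otimes n,A_s\otimes n'\rangle=\langle(1+X_s)n,n'\rangle$. This determines the simple $A_s$-$G$-bimodules, which we name by their underlying right modules. On a two element orbit they are $u$, $u+v$ and two objects $v^\pm$. On a four element orbit they are $u+w$ and $v+v'+w$. The same holds for $t$.

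Apply this to the four orbits of size four. It shows that the multiplicity of $n$ in any $V\in\Rep(G)$ depends only on $k=h(n)$. Calling it $\nu_k$, we also get $\nu_3=\nu_1+\nu_2$ and $\nu_4=\nu_2+\nu_3$. Therefore
\begin{equation}\label{Eq:Dim}
\dim V=\sum_{n\in Y}\nu_{h(n)}\ph^{h(n)}=\nu_0+7\ph^3\nu_1+7\ph^4\nu_2+\ph^5\nu_5.
\end{equation}
For simple $V$, the number $\nu_{h(n)}$ is also the multiplicity of $V$ in $G\otimes N_n$.

\textit{Step 2: parabolic induction.} Put $\Ind(M)=G\otimes_{A_s}M$. This multiplies dimensions by $P/(1+q)=11\ph^4$. As an $A_s$-bimodule,
\[
G\cong A_s\oplus(A_s\otimes X_t\otimes A_s)\oplus(A_s\otimes X_{tst}\otimes A_s).
\]
This gives the Mackey formula
\begin{equation}\label{Eq:Mackey}
\langle\Ind M,\Ind M'\rangle=\langle M,M'\rangle+\langle X_tM,M'\rangle+\langle X_sX_tM,X_tM'\rangle,
\end{equation}
whose last two terms depend only on the underlying right modules. We will use
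\begin{gather*}
X_to=o+b_1,\qquad X_ta_1=a_3,\qquad X_sa_3=c_3+a_4,\qquad X_tb_4=b_2+b_3+c_3+b_4,\\
X_sX_tb_4=b_1+b_2+2c_2+a_3+2b_3+a_4+b_4+z.
\end{gather*}

The bimodule $\Ind(o)$ is the image of $1+T_s$ in $G\otimes G$, and $\Ind(o+a_1)$ is its complement. So
\[
\Ind(o)=\one+U_1+U_2,\qquad\Ind(o+a_1)=\St+U_1+U_2.
\]
By \eqref{Eq:Mackey}, the objects $\pi_\pm=\Ind(a_1^\pm)$ are simple and distinct. Their dimension is $11\ph^5$, so they are not in the principal series. Thus $G\otimes N_{a_1}=\St+U_1+U_2+\pi_++\pi_-$. We now know $\nu_0$ and $\nu_1$ for every simple object. Since $\ph$ is irrational, \eqref{Eq:Dim} then determines $\nu_2$ and $\nu_5$ for the six objects found so far:
\[
\begin{array}{c|ccccc}
&\one&U_1&U_2&\St&\pi_\pm\\ \hline
(\nu_0,\nu_1,\nu_2,\nu_5)&(1,0,0,0)&(2,1,0,0)&(2,1,0,1)&(1,1,1,4)&(0,1,1,4)
\end{array}.
\]

\textit{Step 3: counting the rest.} Call the remaining simple objects \emph{cuspidal}. They have $\nu_0=\nu_1=0$, $\nu_4=2\nu_2$ and dimension $\ph^5(7(\ph-1)\nu_2+\nu_5)$. Taking the dimension of $G\otimes N_n$ gives $\sum_V\nu_k(V)\dim V=\ph^kP$. For $k=2$ and $k=5$, the cuspidal objects contribute $\ph^5(28\ph-14)$ and $\ph^5(98\ph-22)$ to this sum. So, summing over the cuspidal objects,
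\begin{equation}\label{Eq:Sums}
\sum\nu_2^2=4,\qquad\sum\nu_2\nu_5=14,\qquad\sum\nu_5^2=76.
\end{equation}

\textit{Step 4: the top orbit.} Let $E=\Ind(b_4)$ and $K_\pm=\Ind(z^\pm)$. For a simple $V$, let $e$ and $k_\pm$ be its multiplicities in these objects. They are also the multiplicities of $b_4$ and $z^\pm$ in $V$ as an $A_s$-$G$-bimodule. By Step 1,
\begin{equation}\label{Eq:Parity}
k_++k_-=\nu_5-\nu_4+e.
\end{equation}
Formula \eqref{Eq:Mackey} gives
\[
\langle E,E\rangle=6,\qquad\langle E,\pi_\pm\rangle=1,\qquad\langle E,\Ind(o)\rangle=1,\qquad\langle E,\Ind(o+a_1)\rangle=2.
\]
The unit object does not occur in $E$, since it has $\nu_4=0$. Hence
\[
E=\St+U_r+\pi_++\pi_-+\rho_++\rho_-
\]
for some $r\in\{1,2\}$ and two distinct cuspidal objects $\rho_\pm$.

Compare dimensions, using $\dim E=11\ph^8$. The values of $\nu_2$ on $\rho_\pm$ add up to $2$, and those of $\nu_5$ add up to $3-r$. Both objects contain $b_4$, so both have $\nu_2=1$. Then \eqref{Eq:Parity} forces $\nu_5\geq1$. So both have $(\nu_2,\nu_5)=(1,1)$.

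By \eqref{Eq:Sums}, exactly two further cuspidal objects $\sigma_\pm$ have $\nu_2\neq0$. They have $\nu_2=1$ and $e=0$, and their values of $\nu_5$ are either $6,6$ or $5,7$. By \eqref{Eq:Mackey}, the virtual object $K_+-K_-$ has squared norm $2$. Its dimension is zero. So exactly two simple objects have $k_+\neq k_-$, and their dimensions agree. In the case $5,7$, equation \eqref{Eq:Parity} would show that these two objects are $\sigma_\pm$, whose dimensions would differ. So both values are $6$.

All other cuspidal objects have $\nu_2=0$, and \eqref{Eq:Sums} leaves $\sum\nu_5^2=76-2-72=2$ for them. Hence there are exactly two of them, $\kappa_\pm$, each with $\nu_5=1$. Equation \eqref{Eq:Dim} now gives all the dimensions in the table. The comparison with the polynomials uses only $q-1=\ph$, $q+1=\sqrt5\,\ph$ and $q+q^{-1}=3$.\qed

\end{document}
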